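# Rigidity of families of abelian varieties in characteristic $p$ and the geometric Shafarevich problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a principally polarized abelian scheme with level structure over a smooth, possibly non-proper curve $X$ over an algebraically closed field of characteristic $p$. We prove that the deformations of $A$ which fix $X$ and the generic Newton polygon have exactly $d(A)$ moduli up to isogeny. Here $-d(A)$ is the sum of the negative slopes of the horizontal skew endomorphisms of the Dieudonné crystal of $A$. This number vanishes if and only if every skew endomorphism commuting with the geometric $\ell$-adic monodromy is algebraic. It follows that Faltings's rigidity criterion holds for all generically ordinary families, and holds up to isogeny in every Newton stratum. As an application, the rigid families over a curve over $\overline{\mathbb F}_p$ lie in finitely many isogeny classes.

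*2020 Mathematics Subject Classification*: 14K10, 14G17, 14F30, 11G10.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $X/k$ be a smooth connected curve. Fix $g\ge1$ and an integer $n\ge3$ prime to $p$. A *family* over a $k$-scheme is a principally polarized abelian scheme of relative dimension $g$ with a symplectic level $n$ structure, that is, a morphism to the moduli scheme $\mathcal A_g$.

A *deformation* of a family $A/X$ is a family $\mathbf A$ over $X\times T$, where $T$ is an irreducible $k$-variety, with $\mathbf A_{t_0}=A$ for some $t_0\in T(k)$. Its generic member $\mathbf A_\eta$ is a family over $X_\Omega$, where $\Omega=\overline{k(T)}$. We measure its size using algebraically closed fields $k\subseteq\Omega'\subseteq\Omega$.

- The *number of moduli* of $\mathbf A$ is the least $\operatorname{trdeg}_k\Omega'$ such that $\mathbf A_\eta$ is defined over $\Omega'$.
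- The *variation* $\operatorname{var}(\mathbf A)$ is the least $\operatorname{trdeg}_k\Omega'$ such that $\mathbf A_\eta$ is isogenous to the base change of an abelian scheme over $X_{\Omega'}$.

We call $A$ *rigid* if all of its deformations are constant.

Let $N(A)$ be the algebra of horizontal endomorphisms of the Dieudonné isocrystal of $A$. These are not required to commute with Frobenius, which makes $N(A)$ an $F$-isocrystal over $k$. Let $\mathfrak z(A)\subseteq N(A)$ be the $(-1)$-eigenspace of the Rosati involution $\dagger$, and put
$$d(A)=-\sum_{\lambda<0}\lambda\cdot\dim\mathfrak z(A)_\lambda,$$
where $\mathfrak z(A)_\lambda$ is the part of slope $\lambda$. Similarly, let $\Pi=\pi_1(X)$, and for $\ell\ne p$ let $\mathfrak z_\ell(A)$ be the $(-1)$-eigenspace of $\dagger$ on $\operatorname{End}_\Pi(V_\ell A)$. Our main result is the following.

**Theorem 1.1** (Theorem 6.1 and Proposition 2.4). *Let $A$ be a family over $X$.*

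1. *Among the deformations of $A$ whose generic member has the same generic Newton polygon as $A$, the largest variation is $d(A)$.*
2. *For any prime $\ell\neq p$, we have $d(A)=0$ if and only if*
$$\mathfrak z_\ell(A)\subseteq\operatorname{End}(A)\otimes\mathbb Q_\ell.\tag{F}$$

There is no hypothesis on $p$, the Newton polygon, the monodromy, or the degenerations of $A$.

### 1.1. Rigidity of families

A non-isotrivial family of curves of genus at least two over a fixed base curve is rigid. This was proved by Parshin and Arakelov [Ara71] over $\mathbb C$, and by Szpiro [Szp79] for semistable families in characteristic $p$.

Faltings [Fal83] found that this fails for abelian varieties, and determined exactly when it fails. Over $\mathbb C$, the families on $X$ form a smooth scheme of finite type. Its tangent space at $A$ is the $(-1,1)$-part of the Hodge structure on the monodromy invariant skew endomorphisms. In particular, $A$ is rigid if and only if (F) holds. Peters [Pet90] extended the criterion to variations of Hodge structure, and Saito [Sai93] classified the non-rigid families.

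In characteristic $p$, the closest result known to us is due to Cheng [Che26]: over $\overline{\mathbb F}_p$, a generically ordinary or almost ordinary family with $\operatorname{End}(A)=\mathbb Z$ is rigid. This hypothesis forces $\operatorname{End}_\Pi(V_\ell A)=\mathbb Q_\ell$ (cf. [Zar13]), so that $\mathfrak z_\ell(A)=0$. Cheng also shows that such a family can have nonzero first order deformations. Thus Faltings's computation of the tangent space has no direct analogue.

The next example shows why isogenies and Newton polygons must appear in Theorem 1.1.

**Example 1.2.** Let $A=X\times A_0$ be constant, with slopes $\lambda_1,\dots,\lambda_{2g}$. Then
$$d(A)=\sum_{i\le j}\max(0,1-\lambda_i-\lambda_j).$$
This is the dimension of Oort's central leaf through $A_0$ [Oor04, Oor09]. If $A_0$ is supersingular, then $d(A)=0$. Nevertheless, $A$ deforms to ordinary families, and for $g\ge2$ it also deforms within its isogeny class.

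Neither phenomenon occurs for ordinary families.

**Theorem 1.3** (Theorem 6.2). *Suppose that $A$ is generically ordinary. Then the largest number of moduli of a deformation of $A$ is $\dim\mathfrak z(A)_{-1}$. Moreover:*

1. *$A$ is rigid if and only if (F) holds.*
2. *$A\times A$ is rigid if and only if $\operatorname{End}(A)\otimes\mathbb Q_\ell=\operatorname{End}_\Pi(V_\ell A)$.*

### 1.2. The geometric Shafarevich problem

Faltings's theorem implies that a complex curve carries only finitely many rigid families. In characteristic $p$ this is false because of Frobenius twists, so one asks for finiteness up to isogeny. Bakker, Shankar and Tsimerman [BST25] prove a boundedness theorem up to $p$-power isogeny. Cheng deduces from it that the families in his rigidity theorem are finite in number up to Frobenius twists. We treat all rigid families.

**Theorem 1.4** (Theorem 6.3). *Let $k=\overline{\mathbb F}_p$. The families over $X$ satisfying (F) lie in finitely many isogeny classes. In particular, so do the rigid families.*

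### 1.3. Outline of the proof

We replace the tangent space by the group of polarized self-quasi-isogenies of $A[p^\infty]$ over $X\times\operatorname{Spec}R$, for semiperfect rings $R$. Its identity component is a perfect formal polydisc of dimension $d(A)$.

For the lower bound, we use a universal element of this group as a gluing datum in the Serre–Tate theorem. This gives a formal deformation of $A$. Since $X$ need not be proper, it is not evidently algebraic. We extend it across the cusps using $1$-motives and de Jong's extension theorem, and then show that it is transverse to isogeny classes.

For the upper bound, we show that the $F$-isocrystal of $\mathbf A_\eta$ descends to $k$. Along a formal neighbourhood of $\eta$, the $p$-divisible group then has two trivializations up to isogeny. One has bounded denominators, and the other comes from quasi-isogenies of abelian schemes. They agree on a locus cut out by $d(\mathbf A_\eta)$ equations. There we obtain a formal isogeny, which we algebraize.

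When $X$ is replaced by a point, this picture is Oort's almost product structure [Oor04]. The use of self-quasi-isogenies over semiperfect rings to describe it is due to Caraiani and Scholze [CS17]. Their description by exponentiating Lie subalgebras of negative slope appears in the work of D'Addezio and van Hoften [DvH22]. At the cusps we use Raynaud's separation of a $1$-motive into a part with good reduction and a monodromy term [Ray94].

### 1.4. Organization of the paper

In §2 we study $N(A)$ in families, prove Theorem 1.1(2), and recall the boundary charts of $\mathcal A_g$. In §3 we compute infinitesimal automorphisms. The lower and upper bounds are proved in §4 and §5. The main theorems are deduced in §6.

### 1.5. Notation

We write $W=W(k)$, $K=W[1/p]$, and $K_\Omega=W(\Omega)[1/p]$. Let $\overline X$ be the smooth compactification of $X$ and $S=\overline X\setminus X$. For a $k$-algebra $R$ we abbreviate $Y\times_k\operatorname{Spec}R$ to $Y\times R$. The covariant Dieudonné crystal is denoted by $\mathbb D$. Isogenies need not respect polarizations or level structures unless we say so.

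By *Zarhin's theorem* we mean the following statement, completed by Mori for $p=2$ (see [Zar14]). For abelian varieties over a finitely generated field of characteristic $p$, the Galois modules $V_\ell$ are semisimple, and $\operatorname{Hom}\otimes\mathbb Q_\ell$ is the space of Galois equivariant maps between them.

## 2. Preliminaries

### 2.1. Horizontal endomorphisms

Let $Y$ be one of $X$, $\operatorname{Spec}k[[t]]$, $\operatorname{Spec}k((t))$. Locally $Y=\operatorname{Spec}O$, where $O$ has a $p$-basis $\{t\}$. A crystal is then a module with connection over a $p$-adically complete flat lift $\widetilde O$ [dJ95, §2.2].

For a $p$-divisible group $\mathscr G/Y$, let $N(\mathscr G)$ be the algebra of endomorphisms of the crystal $\mathbb D(\mathscr G)$, with $p$ inverted. It is finite dimensional over $K$, and conjugation by Frobenius gives it a semilinear automorphism $\varphi$. We have $N(A)=N(A[p^\infty])$. For $x\in X(k)$, the restriction map
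$$N(A)\longrightarrow\operatorname{End}(\mathbb D(A_x))[1/p]$$
is injective. Hence the slopes of $N(A)$ lie in $[-1,1]$.

A $p$-adically complete torsion free $W$-module $\Lambda$ is topologically free. Therefore, for a locally free crystal $M$,
$$(M\widehat\otimes_W\Lambda)^\nabla=M^\nabla\otimes_W\Lambda.\tag{2.1}$$
In particular $N(A)$ commutes with extension of algebraically closed fields. The polarization identifies $\mathfrak z(A)$, up to a Tate twist, with the horizontal sections of $\operatorname{Sym}^2\mathbb D(A)[1/p]$. So $d(A)$ depends only on the isogeny class of $A$.

We use two full faithfulness theorems. Restriction of nondegenerate $F$-crystals from $k[[t]]$ to $k((t))$ is fully faithful [dJ98, Theorem 1.1]. So is the functor from overconvergent to convergent $F$-isocrystals on a smooth variety [Ked04, Theorem 1.1]. The horizontal sections of an $F$-isocrystal form a constant $F$-isocrystal mapping to it. Thus both functors preserve the whole space of horizontal sections. In particular,
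$$N(\mathscr G)=N(\mathscr G_{k((t))})\quad\text{for }\mathscr G\text{ over }k[[t]].\tag{2.2}$$

### 2.2. The fixed part in families

**Lemma 2.1.** *Let $T/k$ be smooth, connected and affine. Let $\overline Y\to T$ be a smooth projective curve with connected fibres, $Y$ the complement of finitely many disjoint sections, and $x:T\to Y$ a section. Let $\mathbf A,\mathbf A'$ be families over $Y$, and put $M=\mathcal Hom(\mathbb D(\mathbf A),\mathbb D(\mathbf A'))[1/p]$. Then $x^*M$ has a sub-$F$-isocrystal whose fibre at each geometric point $\tau$ of $T$ is the space of horizontal sections of $M$ on $Y_\tau$.*

*Proof.* The universal Dieudonné isocrystal extends to a smooth toroidal compactification of $\mathcal A_g$, with logarithmic poles and nilpotent residues [FC90, VI.1.1, VI.4.2]. The classifying maps to this compactification extend over the generic points of $\overline Y\setminus Y$. Hence $M$ is overconvergent along $\overline Y\setminus Y$ and has unipotent monodromy at its generic points. By [Ked07, Proposition 4.4.4, Theorem 6.4.5], such an isocrystal extends to a locally free log isocrystal $\overline M$ on $\overline Y$ with nilpotent residues, and restriction from these log isocrystals to overconvergent ones is fully faithful.

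Choose a smooth formal lift $\mathcal T$ of $T$ over $W$. Since $T$ is affine, the pointed curve $\overline Y$ lifts to $\mathcal T$. On the generic fibre of the lift, $\overline M$ is a vector bundle with an integrable logarithmic connection. Its relative logarithmic de Rham cohomology groups are finite $\mathcal O(\mathcal T)[1/p]$-modules with a connection. They are therefore projective, and their formation commutes with base change.

The fibre of $H^0$ at $\tau$ is thus the space of horizontal sections of $\overline M$ on $\overline Y_\tau$. By the full faithfulness statements above, this is the space of horizontal sections of $M$ on $Y_\tau$. Evaluation at $x$ embeds $H^0$ horizontally in $x^*M$. The image is stable under Frobenius, since this is true of its geometric generic fibre. $\square$

**Corollary 2.2.** *If $\mathbf A$ is a deformation of $A$, and $\mathbf A_\eta$ and $A$ have the same generic Newton polygon, then $d(\mathbf A_\eta)=d(A)$.*

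*Proof.* After an alteration and shrinking, we may assume that $T$ is smooth and affine. Choose $x\in X(k)$ at which $A$ has its generic Newton polygon. Then $x^*\mathcal End(\mathbb D(\mathbf A))$ has the same slopes at $t_0$ and at $\eta$. By Lemma 2.1 it has a sub-$F$-isocrystal with fibres $\mathfrak z(\mathbf A_\tau)$.

The sum of the negative slopes is additive in exact sequences, and can only increase under specialization [Kat79, Theorem 2.3.1]. It does not change for the total object, so it does not change for the subobject. $\square$

### 2.3. Comparison with $\ell$-adic monodromy

**Lemma 2.3.** *Let $A,B$ be families over a smooth geometrically connected curve $X_0/\mathbb F_q$. Let $\Pi$ be its geometric fundamental group and $\operatorname{Fr}$ the geometric Frobenius.*

1. *For $a\in\operatorname{End}^0(A)$, $b\in\operatorname{End}^0(B)$ and $m\ge0$, the trace of $h\mapsto b\circ\operatorname{Fr}^m(h)\circ a$ on $\operatorname{Hom}_\Pi(V_\ell A,V_\ell B)$ is rational and independent of $\ell$.*
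2. *The characteristic polynomial of $\operatorname{Fr}$ on $\mathfrak z_\ell(A)$ has rational coefficients. It equals that of the $q$-Frobenius on $\mathfrak z(A)$.*

*Proof.* Let $\mathscr F$ be the dual of $\mathcal Hom(V_\ell A,V_\ell B)$, and let $u$ be the endomorphism of $\mathscr F$ induced by $a$ and $b$. For $m\geq1$, the numbers
$$\sum_{x\in X_0(\mathbb F_{q^m})}\operatorname{Tr}(u\operatorname{Fr}_x\mid\mathscr F_x)$$
are rational and independent of $\ell$. The trace formula writes this sequence as $\sum_\alpha n_\alpha\alpha^m$. Such an expansion is unique, so the pairs $(\alpha,n_\alpha)$ are algebraic and are permuted by $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$.

The sheaf $\mathscr F$ is pure of weight zero. By [Del80], the contribution of $H^2_c$ is exactly the subsum over the Weil numbers $\alpha$ of weight two. This subsum is rational and independent of $\ell$ for all $m\in\mathbb Z$. Poincaré duality gives (1).

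For (2), use the skew part of $\mathcal End(V_\ell A)$ and $u=1$. The corresponding overconvergent $F$-isocrystal has the same local traces. The same argument applies in rigid cohomology, by the trace formula [ELS93] and the weight bounds of [Ked06]. Its $H^0$ is $\mathfrak z(A)$ by §2.1. $\square$

**Proposition 2.4.** *We have $d(A)=0$ if and only if (F) holds.*

*Proof.* Spread out $X$, a point $x\in X(k)$, and $A$ over a smooth affine geometrically connected $T_0/\mathbb F_q$ with function field $L\subseteq k$. By Lemma 2.1, the spaces $\mathfrak z$ are the fibres of an $F$-isocrystal on $T_{0,\overline{\mathbb F}_p}$. After shrinking $T_0$, generic base change shows that the spaces $\mathfrak z_\ell$ are the fibres of a lisse subsheaf $\mathscr Z$ of $x^*\mathcal End(V_\ell A)$. Lemma 2.3 at a closed point gives $\dim\mathfrak z(A)=\dim\mathfrak z_\ell(A)$.

Suppose that (F) holds. A basis of the skew part of $\operatorname{End}^0(A)$ stays linearly independent in $N(A)$. It therefore spans $\mathfrak z(A)$, which consequently has slope zero.

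Conversely, suppose that $d(A)=0$. By specialization, the slopes of $\mathfrak z$ are nonnegative at all closed points of $T_0$. The Frobenius eigenvalues on $\mathscr Z$ are quotients of Weil numbers of weight one. By Lemma 2.3(2), they are integral at every place above $p$. Kronecker's theorem shows that they are roots of unity. Their degrees are bounded, hence so are their orders.

The Frobenius elements act semisimply on $x^*\mathcal End(V_\ell A)$. By Chebotarev's theorem, the monodromy group of $\mathscr Z$ has finite exponent. Being a compact $\ell$-adic Lie group, it is finite. After a finite extension of $L$, the Galois group of the function field $L(X)$ therefore fixes $\mathfrak z_\ell(A)$. Zarhin's theorem gives (F). $\square$

### 2.4. Boundary charts

Fix a smooth projective toroidal compactification $\overline{\mathcal A}_g$, with boundary divisor $\partial$. Let $\widehat{\mathcal O}$ be its complete local ring at a $k$-point. We recall its description from [FC90, III.7.3, IV.5.7, IV.6.7]; see also [MP19, §1.2].

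There is a smooth scheme $\Xi$ parametrizing principally polarized $1$-motives $Q=[\mathbb Z^r\to J]$ with level structure, where $J$ is an extension of an abelian scheme by $\mathbb G_m^r$. It has the following properties.

1. $\Xi$ is a torsor under a split torus over a smooth scheme. A cocharacter $\nu$ of the torus is given by a symmetric integral $r\times r$ matrix. The element $\nu(a)$ multiplies $\mathbb Z^r\to J$ by $a^\nu:\mathbb Z^r\to\mathbb G_m^r$.
2. $\widehat{\mathcal O}$ is a complete local ring of a relative affine torus embedding $\Xi\subseteq\Xi(\sigma)$, and the two boundaries correspond.
3. Away from the boundary of $\operatorname{Spec}\widehat{\mathcal O}$, the universal abelian scheme and the universal $1$-motive have isomorphic polarized $p$-divisible groups.

At an interior point we take $r=0$ and $\Xi=\mathcal A_g$.

The Serre–Tate theorem holds for $\Xi$: along a nilpotent thickening of affine $k$-schemes, the lifts of a point $Q$ correspond to the lifts of the polarized group $Q[p^\infty]$. Over Artinian rings with residue field $k$, this follows from [BM19]. Hence the Kodaira–Spencer map of $Q[p^\infty]$ on $\Xi$ is an isomorphism. For any square-zero thickening, Grothendieck–Messing theory now identifies both sets of lifts as torsors under the same module. The general case follows by induction.

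We also need the effect of $\nu(t)$ on $p$-divisible groups. Call a $p$-divisible group $\mathscr G$ over a $k((t))$-algebra *framed* if it is equipped with maps
$$\mu_{p^\infty}^r\xrightarrow{\,i\,}\mathscr G\xrightarrow{\,\kappa\,}(\mathbb Q_p/\mathbb Z_p)^r,\qquad\kappa i=0.$$
The weight filtration frames $Q[p^\infty]$. The group scheme $\mathbb Z_p(1)=\underline{\operatorname{Hom}}(\mathbb Q_p/\mathbb Z_p,\mu_{p^\infty})$ acts on a framed group by
$$\zeta\longmapsto1+i\circ(\zeta\nu)\circ\kappa.$$
This action commutes with all morphisms respecting the frames. Twisting by the $\mathbb Z_p(1)$-torsor of $p$-power roots of $t$ gives an autoequivalence $\mathscr G\mapsto\mathscr G\langle\nu\rangle$ of the category of framed groups. It commutes with base change.

A $p^m$-th root of $t$ identifies $Q[p^m]$ with $(\nu(t)Q)[p^m]$, and two choices differ by the above action. Thus
$$(\nu(t)Q)[p^\infty]=Q[p^\infty]\langle\nu\rangle.\tag{2.3}$$
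Since $\nu$ is symmetric, the action and the identification respect polarizations.

## 3. Infinitesimal automorphisms

### 3.1. Dieudonné theory with semiperfect parameters

A *test ring* is a local $k$-algebra $R$ which is the quotient of a perfect $k$-algebra by a regular sequence. The ring $A_{\rm cris}(R)$ is then $p$-adically complete and torsion free. Put $B^+(R)=A_{\rm cris}(R)[1/p]$.

**Proposition 3.1.** *Let $Y$ be as in §2.1 and let $R$ be a test ring. Then $\mathbb D$ is fully faithful on $p$-divisible groups over $Y\times R$. For $\mathscr G/Y$, it induces an isomorphism*
$$\operatorname{End}(\mathscr G\times R)[1/p]\simeq\bigl(N(\mathscr G)\otimes_KB^+(R)\bigr)^{\varphi=1},$$
*which is natural in $Y$ and $R$.*

*Proof.* By [SW13, Theorem A], $\mathbb D$ is fully faithful over the quotient of any perfect ring by a regular sequence. We may assume that $Y=\operatorname{Spec}O$, with $p$-basis $\{t\}$. The perfection $O'$ is faithfully flat over $O$, and
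$$O'\otimes_OO'=O'[v^{1/p^\infty}]/(v).$$
So the cited theorem applies to $O'\otimes_kR$ and to $O'\otimes_OO'\otimes_kR$.

A morphism of Dieudonné crystals on $Y\times R$ gives a homomorphism over the first ring. It descends to $Y\times R$ by faithfulness over the second. A crystal on $Y\times R$ is a module with connection over $\widetilde O\widehat\otimes A_{\rm cris}(R)$, and this ring embeds in $A_{\rm cris}(O'\otimes R)$. Hence the descended homomorphism induces the given morphism of crystals. Faithfulness can also be checked over $O'\otimes R$.

The formula follows from (2.1) with $\Lambda=A_{\rm cris}(R)$. $\square$

### 3.2. Perfect formal polydiscs

Let $P_e$ be the $(u_1,\dots,u_e)$-adic completion of $k[u_1^{1/p^\infty},\dots,u_e^{1/p^\infty}]$. It is a perfect henselian local domain with residue field $k$. Its maximal ideal $\mathfrak m$ consists of topologically nilpotent elements. For $m\in\mathbb Z$, put
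$$R_m=P_e/(u_1^{p^m},\dots,u_e^{p^m}).$$
These are test rings, and each $R_{m+1}\to R_m$ has nilpotent kernel.

Suppose that $k$ is algebraic over a subfield $L$. By Hensel's lemma and perfectness, a ring homomorphism $L\to P_e$ lifting the inclusion $L\subseteq k$ extends uniquely to a homomorphism $k\to P_e$ lifting the identity.

We need the following form of Krull's height theorem.

**Lemma 3.2.** *Let $y_1,\dots,y_c\in\mathfrak m$ with $c<e$. There are a complete algebraically closed field $C\supseteq k$ with a rank one valuation, and a continuous $k$-homomorphism $\pi:P_e\to O_C$, which kills every $y_i$ but not every $u_j$.*

*Proof.* For each $m\geq 0$, approximate the $y_i$ modulo $(u_1^{p^m},\dots,u_e^{p^m})$ by polynomials in some ring $k[u^{1/p^N}]$. By Krull's theorem, their common zero locus contains a curve through the origin. A branch of this curve defines, after perfection and completion, a valuation $v_m:P_e\to[0,\infty]$. Normalize it by $\min_jv_m(u_j)=1$. Then $v_m(y_i)\ge p^m$.

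Let $v$ be a cluster point of the $v_m$ in the compact space $[0,\infty]^{P_e}$. It is a valuation with $\min_jv(u_j)=1$ and $v(y_i)=\infty$. Take for $C$ a completed algebraic closure of the fraction field of $P_e/v^{-1}(\infty)$. $\square$

In this situation, $\varpi$ will denote a generator of the ideal $(\pi(u_1),\dots,\pi(u_e))$. Thus $\pi$ induces local maps of test rings $R_m\to O_C/\varpi^{p^m}$.

### 3.3. The group of self-quasi-isogenies

Let $A$ be a family over $X$, and put $\mathscr G=A[p^\infty]$ and $d=d(A)$. For a test ring $R$, let $U(R)$ be the group of self-quasi-isogenies $\gamma$ of $\mathscr G\times R$ such that $\gamma^\dagger\gamma=1$ and $\gamma$ is the identity over the residue field of $R$.

**Proposition 3.3.** *There is a bijection $(\operatorname{Spf}P_d)(R)\simeq U(R)$, natural for local maps of test rings, which sends the origin to the identity. An element of $U(R)$ is determined by its restriction to any $x\in X(k)$.*

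*Proof.* Decompose $N(A)=N_{<0}\oplus N_0\oplus N_{>0}$ by slopes, and apply Proposition 3.1.

An element $b\in B^+(R)$ with $b=p^a\varphi^h(b)$ and $a>0$ is zero, by $p$-adic separatedness. So $N_{>0}\otimes B^+(R)$ has no invariants. The invariants of $N_0\otimes B^+(R)$ are $N_0^{\varphi=1}$, because
$$B^+(R)^{\varphi=1}=\operatorname{End}_R(\mathbb Q_p/\mathbb Z_p)[1/p]=\mathbb Q_p.$$
Over the perfect residue field, $N_{<0}$ contributes no invariants. Hence an element of $\operatorname{End}(\mathscr G\times R)[1/p]$ reduces to the identity exactly when it lies in $1+(N_{<0}\otimes B^+(R))^{\varphi=1}$.

The algebra $N_{<0}$ is nilpotent and stable under $\dagger$. Therefore the exponential is a bijection
$$\bigl(\mathfrak z(A)_{<0}\otimes B^+(R)\bigr)^{\varphi=1}\xrightarrow{\ \sim\ }U(R).$$

The slopes of $\mathfrak z(A)_{<0}$ lie in $[-1,0)$. So there is a connected $p$-divisible group $H/k$ with
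$$\operatorname{Hom}_W(\mathbb D(\mathbb Q_p/\mathbb Z_p),\mathbb D(H))[1/p]\simeq\mathfrak z(A)_{<0},$$
and $\dim H=d$. By [SW13, Theorem A], the source of the exponential is $\operatorname{Hom}_R(\mathbb Q_p/\mathbb Z_p,H)[1/p]$. This is the set of $R$-points of the universal cover $\widetilde H$, which is isomorphic to $\operatorname{Spf}P_d$ [SW13, Proposition 3.1.3].

The last assertion follows from the injectivity of $N(A)\to\operatorname{End}(\mathbb D(A_x))[1/p]$. $\square$

The quotient maps $P_d\to R_m$ define compatible elements $\gamma_m\in U(R_m)$. Choose $c$ such that $p^c\gamma_0$ is an endomorphism. Its restriction to $\mathscr G[p^c]$ vanishes modulo $\mathfrak m$, hence modulo a finitely generated subideal of $\mathfrak m$. So for $m\ll0$ the element $\gamma_m$ is an automorphism, with inverse $\gamma_m^\dagger$. Replacing the coordinates $u_j$ by $u_j^{p^m}$, we assume from now on that $\gamma_0$ is an automorphism.

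## 4. Algebraization of formal deformations

For an effective divisor $E$ supported on $S$, let $\mathcal H_E$ be the locally closed subscheme of $\underline{\operatorname{Hom}}(\overline X,\overline{\mathcal A}_g)$ defined by the condition $f^*\partial=E$. It is a disjoint union of quasi-projective schemes, and $X\times\mathcal H_E$ carries a family. Every family over $X$ is a $k$-point of some $\mathcal H_E$.

The condition that $X$ map into a given closed subset of $\mathcal A_g$ is closed. So the generic Newton polygon divides $\mathcal H_E$ into locally closed subsets, which we call its *Newton strata*.

### 4.1. Extension across the cusps

We keep the notation of §3.3. Let $f\in\mathcal H_E(k)$ classify $A$, and put $P=P_d$.

**Proposition 4.1.** *There is a point $f_P\in\mathcal H_E(P)$ whose restriction to $R_0$ is the constant point $f$, with the following property. If $A_P$ is the corresponding family and $x\in X(k)$, there is an isomorphism*
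$$\theta_x:A_{P,x}[p^\infty]\xrightarrow{\ \sim\ }\mathscr G_x\times P$$
*whose restriction to $R_0$ is $\gamma_{0,x}$.*

*Proof.* For $m\ge0$, regard $\mathscr G\times R_m$ as a polarized lift of $\mathscr G\times R_0$ by means of $\gamma_0$. The Serre–Tate theorem [Kat81, Theorem 1.2.1] gives compatible families $A_m$ over $X\times R_m$ lifting $A\times R_0$. They come with compatible isomorphisms $A_m[p^\infty]\simeq\mathscr G\times R_m$ restricting to $\gamma_0$. We claim that $A_m$ defines a point of $\mathcal H_E(R_m)$.

Fix $s\in S$, and let $O=k[[t]]$ be the complete local ring at $s$. Take the chart of §2.4 at $f(s)$. The resulting $k((t))$-point of $\Xi$ extends to an $O$-point of $\Xi(\sigma)$. It is therefore of the form $\nu(t)Q^0$, with $\nu\in\sigma$ and $Q^0\in\Xi(O)$. Put $\mathscr G^0=Q^0[p^\infty]$. By (2.3), we have $\mathscr G=\mathscr G^0\langle\nu\rangle$ over $k((t))$.

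Over $k((t))\otimes R_0$, the automorphism $\gamma_0$ respects the frame. Indeed, $\kappa\gamma_0-\kappa$ is a homomorphism to an étale group which vanishes modulo a nil ideal, so it is zero. Cartier duality gives $\gamma_0i=i$ in the same way. Hence $\gamma_0=\gamma^0\langle\nu\rangle$ for a polarized automorphism $\gamma^0$ of $\mathscr G^0$ over $k((t))\otimes R_0$.

By (2.2) and Proposition 3.1, some multiple $p^c\gamma^0$ extends to an endomorphism over $O\otimes R_0$. The extension kills $\mathscr G^0[p^c]$, because $O\otimes R_0\to k((t))\otimes R_0$ is injective. Thus $\gamma^0$ itself extends to a polarized automorphism over $O\otimes R_0$.

The Serre–Tate theorem for $\Xi$ now gives a lift $Q^0_m\in\Xi(O\otimes R_m)$ of $Q^0\times R_0$, with an isomorphism $Q^0_m[p^\infty]\simeq\mathscr G^0\times R_m$ restricting to $\gamma^0$. Since $\nu\in\sigma$, the point $\nu(t)Q^0_m$ extends to an $O\otimes R_m$-point of $\Xi(\sigma)$. A local equation of the boundary pulls back to a unit times $t^a$, where $a$ is the multiplicity of $E$ at $s$.

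This point is defined over $O\otimes R'$ for some finite local $k$-subalgebra $R'\subseteq R_m$. That ring is complete and local, so the point factors through $\operatorname{Spec}\widehat{\mathcal O}$. We obtain a morphism
$$f'_m:\operatorname{Spec}(O\otimes R_m)\longrightarrow\overline{\mathcal A}_g$$
which equals $f$ over $O\otimes R_0$. Over $k((t))\otimes R_m$, its $p$-divisible group is
$$Q^0_m[p^\infty]\langle\nu\rangle\simeq\mathscr G\times R_m,$$
by an isomorphism restricting to $\gamma_0$. By Serre–Tate uniqueness, $f'_m$ classifies $A_m$ there.

For a small affine neighbourhood $V$ of $s$, we have
$$\mathcal O(V)\otimes R_m=(\mathcal O(V\setminus s)\otimes R_m)\cap(O\otimes R_m)$$
inside $k((t))\otimes R_m$. So the classifying map of $A_m$ extends across $s$, with the required pullback of $\partial$. This proves the claim.

The points of $\mathcal H_E(R_m)$ so obtained are compatible and supported at $f$. They define $f_P$. The isomorphism $\theta_x$ is the limit of the isomorphisms over the $R_m$. $\square$

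### 4.2. The lower bound

**Theorem 4.2.** *Let $T$ be an irreducible component of a Newton stratum of $\mathcal H_E$, with its reduced structure, and let $\mathbf A$ be the family on $X\times T$. Then $\operatorname{var}(\mathbf A)\ge d(\mathbf A_\eta)$.*

*Proof.* Put $L=k(T)$, $A=\mathbf A_\eta$ and $d=d(A)$. Apply Proposition 4.1 to $A$ over the ground field $\Omega=\overline L$. Write $\iota:\Omega\to P$ for the structure map.

The resulting morphism of $k$-schemes $\operatorname{Spec}P\to\mathcal H_E$ sends the closed point to $\eta$. The isomorphisms $\theta_x$, for $x\in X(\Omega)$, show that its whole image lies in the Newton stratum of $\eta$. But $\eta$ is a generic point of this stratum, so the image is $\{\eta\}$. As $P$ is reduced, the morphism is given by a $k$-homomorphism $j:L\to P$, which agrees with $\iota$ in $R_0$. Extend it to $j:\Omega\to P$ with $j\equiv\iota\pmod{\mathfrak m}$, as in §3.2. Then $A_P=j^*A$.

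Suppose that there is an isogeny $\beta:B_\Omega\to A$, where $B$ is defined over $X_{\Omega'}$ and $\Omega'/k$ has a transcendence basis $s_1,\dots,s_c$ with $c<d$. Apply Lemma 3.2 to the elements $j(s_i)-\iota(s_i)$ to obtain $\pi:P\to O_C$.

The maps $\pi j$ and $\pi\iota$ agree on $k(s_1,\dots,s_c)$. For $a\in\Omega'$, the element $\pi j(a)$ therefore lies in the algebraically closed field $\pi\iota(\Omega')$. It has the same residue as $\pi\iota(a)$, so the two are equal. Thus $\pi j=\pi\iota$ on $\Omega'$.

Fix $x\in X(k)$. We obtain a quasi-isogeny over $O_C$,
$$\rho=(\pi j)^*\beta_x\circ\bigl((\pi\iota)^*\beta_x\bigr)^{-1}:\ A_x\times O_C\dashrightarrow\pi^*A_{P,x}.$$
Its source and target coincide over $O_C/\varpi$, and it is the identity over the residue field. By rigidity of homomorphisms of abelian schemes, it is the identity over $O_C/\varpi$.

Now $\pi^*\theta_x\circ\rho$ is a self-quasi-isogeny of the constant group $\mathscr G_x\times O_C$. It is constant, since
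$$\operatorname{End}(\mathscr G_x\times O_C)\subseteq\operatorname{End}(\mathscr G_x\times C)=\operatorname{End}(\mathscr G_x).$$
It is the identity over the residue field, hence everywhere. Reducing modulo $\varpi$ gives $\pi^*\gamma_{0,x}=1$.

By Proposition 3.3, the point $P\to O_C/\varpi$ is the origin. That is, $\pi(u_i)^{1/p^m}\in\varpi O_C$ for all $i$ and $m$. This is impossible, because some $\pi(u_i)$ is nonzero. $\square$

## 5. Algebraization of formal isogenies

The aim of this section is the upper bound.

**Theorem 5.1.** *For every irreducible $k$-variety $T$ and every family $\mathbf A$ over $X\times T$, we have $\operatorname{var}(\mathbf A)\le d(\mathbf A_\eta)$.*

We may assume that $T$ is smooth and affine. Put $A=\mathbf A_\eta$.

### 5.1. Descent of the isocrystal

**Lemma 5.2.** *There are a locally free crystal $D_0$ on $X$ and an isomorphism of isocrystals*
$$\alpha:D_{0,\Omega}[1/p]\longrightarrow\mathbb D(A)[1/p]$$
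*under which the Frobenius and the polarization of $\mathbb D(A)[1/p]$ are defined over $k$.*

*Proof.* Choose $t_1\in T(k)$. Let $D_0=\mathbb D(\mathbf A_{t_1})$, with Frobenius $F_0$, and let $N=N(\mathbf A_{t_1})$. Let $N'$ be the $F$-isocrystal over $\Omega$ of horizontal maps $D_{0,\Omega}[1/p]\to\mathbb D(A)[1/p]$.

Fix $x\in X(k)$. By Lemma 2.1, $N'$ is the generic fibre of a subbundle of $\mathcal Hom(D_{0,x},x^*\mathbb D(\mathbf A))[1/p]$. The fibre of this subbundle at $t_1$ contains the identity. So the determinant at $x$ is not identically zero on $N'$. A horizontal map which is invertible at $x$ is an isomorphism. Hence $N'$ is a free right module of rank one over $N\otimes K_\Omega$.

By the Dieudonné–Manin classification, scalar extension is a tensor equivalence between $F$-isocrystals over $k$ and over $\Omega$. Therefore $N'=N'_0\otimes K_\Omega$, where $N'_0$ is a right $N$-module in $F$-isocrystals over $k$.

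Since $N'_0$ is Zariski dense in $N'$, it contains an isomorphism $\alpha$. Comparing dimensions gives $N'_0=\alpha N$. So $\varphi(\alpha)=\alpha b$ with $b\in N$. This says that $\alpha$ identifies the Frobenius of $\mathbb D(A)[1/p]$ with $bF_0$, which is defined over $k$.

The pullback of the polarization is a Frobenius invariant element of the suitably twisted $F$-isocrystal of horizontal pairings on $(D_0[1/p],bF_0)_\Omega$. By (2.1), this $F$-isocrystal comes from $k$. Its invariants come from $k$ by the same equivalence. $\square$

### 5.2. Proof of Theorem 5.1

Let $e=\dim T$ and $d=d(A)$, and suppose that $e>d$. We will find $\tau\in T(\Omega)$, not lying over the generic point, such that $\mathbf A_\tau$ is isogenous to $A$. Since $d$ is invariant under isogeny and field extension, the theorem then follows by induction on $e$, applied to the closure of the image of $\tau$.

Choose a separating transcendence basis $s_1,\dots,s_e\in\mathcal O(T)$ of $L=k(T)$. Form $P=P_e$ and its quotients $R_m$ over the ground field $\Omega$, with structure map $\iota$. Let $j:\Omega\to P$ be the $k$-homomorphism with
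$$j(s_i)=\iota(s_i)+u_i,\qquad j\equiv\iota\pmod{\mathfrak m}.$$
By separability, $j$ and $\iota$ induce the same map $L\to R_0$. So $\iota^*A=j^*A$ over $X\times R_0$. By [Kat81, Lemma 1.1.3], the identity lifts uniquely to compatible $p$-power quasi-isogenies
$$\rho_m:\iota^*A\dashrightarrow j^*A\quad\text{over }X\times R_m,\qquad m\geq0.$$
By uniqueness, they respect polarizations.

Let $\alpha$ be as in Lemma 5.2. Since $j=\iota$ on $k$, the map $j^*\alpha\circ(\iota^*\alpha)^{-1}$ is an isomorphism of polarized $F$-isocrystals on $X\times R_m$. Its denominator is bounded independently of $m$. By Proposition 3.1, it defines compatible polarized quasi-isogenies
$$h_m:\iota^*A[p^\infty]\dashrightarrow j^*A[p^\infty],$$
and there is a single integer $c$ such that every $p^ch_m$ is an isogeny.

Both $h_m$ and $\rho_m$ are the identity modulo $\mathfrak m$. So the $\rho_m^{-1}h_m$ are compatible elements of $U(R_m)$. By Proposition 3.3, they define a continuous $\Omega$-homomorphism $\psi:P_d\to P$.

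Apply Lemma 3.2 to the images under $\psi$ of the $d$ coordinates of $P_d$, obtaining $\pi:P\to O_C$. As $O_C$ is reduced, $\pi\psi$ kills all $p$-power roots of these coordinates. So $\pi\psi$ is the origin, and $\rho_m=h_m$ over $X\times O_C/\varpi^{p^m}$. Consequently the $p^c\rho_m$ form a compatible system of isogenies of abelian schemes over $X\times O_C/\varpi^{p^m}$.

We now algebraize this system. Let $V\subseteq X$ be a nonempty affine open subset, and put $\Lambda=\mathcal O(V)\otimes O_C$. The scheme of homomorphisms from $(\pi\iota)^*A$ to $(\pi j)^*A$ is a disjoint union of finite $\Lambda$-schemes. Our sections lie in one of them, since $\operatorname{Spec}(\Lambda/\varpi)$ is connected. They give an isogeny over the $\varpi$-adic completion $\widehat\Lambda$. The Gauss norm shows that $\widehat\Lambda$ is a domain containing $\Lambda$.

Thus the two generic fibres become isogenous over a field extension of $C(X)$. Their $n$-torsion is rational and $n\ge3$, so all homomorphisms between them are defined over $C(X)$ [Sil92, Theorem 2.4]. The isogeny extends to the normal curve $X_C$.

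Regard $C$ as an $\Omega$-algebra through $\pi\iota$. Choose a finitely generated $\Omega$-subalgebra $B\subseteq C$ which contains $\pi j(\mathcal O(T))$ and over which the isogeny is defined. Every $\Omega$-point of $\operatorname{Spec}B$ gives a point $\tau\in T(\Omega)$ with $\mathbf A_\tau$ isogenous to $A$.

For some $i$ we have $0<|\pi(u_i)|<1$. As $\Omega$ is trivially valued, $\pi j(s_i)=s_i+\pi(u_i)$ does not lie in $\Omega$. This function on $\operatorname{Spec}B$ is nonconstant, so it takes a value in the infinite field $k$ at some $\Omega$-point. The corresponding $\tau$ lies in a proper closed subset of $T$, as required. $\square$

## 6. Proof of the main theorems

**Theorem 6.1.** *Let $A$ be a family over $X$. Every deformation of $A$ with the same generic Newton polygon has variation at most $d(A)$. Equality holds for each irreducible component through $A$ of its Newton stratum in $\mathcal H_E$.*

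*Proof.* For these deformations, Corollary 2.2 gives $d(\mathbf A_\eta)=d(A)$. Apply Theorems 5.1 and 4.2. $\square$

Together with Proposition 2.4, this proves Theorem 1.1. In particular, every rigid family satisfies (F). Applying Theorems 4.2 and 5.1 to open Newton strata also shows that each irreducible component of $\mathcal H_E$ has variation $d(\mathbf A_\eta)$.

**Theorem 6.2.** *If $\mathbf A_\eta$ has generic $p$-rank at least $g-1$, then the number of moduli of $\mathbf A$ equals $\operatorname{var}(\mathbf A)$. Consequently Theorem 1.3 holds.*

*Proof.* Let $B_\Omega\to\mathbf A_\eta$ be an isogeny, with $B$ defined over $X_{\Omega'}$. Over $\overline{\Omega'(X)}$, the group $B[p^\infty]$ is the product of an étale group, a multiplicative group, and a local-local group of dimension at most one. Every finite subgroup scheme of $B$ over a larger field is therefore defined over $\overline{\Omega'(X)}$.

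It follows that the geometric generic fibre of $\mathbf A_\eta$ is defined over $\overline{\Omega'(X)}$. So are its polarization and level structure. Since $\Omega'(X)$ is algebraically closed in $\Omega(X)$, the classifying map of $\mathbf A_\eta$ is defined over $\Omega'$. This proves the first assertion.

Now let $A$ be generically ordinary. Then so is the generic member of every deformation. The slopes of $\mathfrak z(A)$ lie in $\{-1,0,1\}$, so $d(A)=\dim\mathfrak z(A)_{-1}$. A deformation with zero moduli is constant. The dimension formula and part (1) of Theorem 1.3 now follow from Theorem 1.1.

For part (2), the elements of $\mathfrak z_\ell(A\times A)$ are the matrices
$$\begin{pmatrix}a&b\\-b^\dagger&c\end{pmatrix},\qquad a,c\in\mathfrak z_\ell(A),\quad b\in\operatorname{End}_\Pi(V_\ell A).$$
Apply part (1) to $A\times A$. $\square$

**Theorem 6.3.** *Let $k=\overline{\mathbb F}_p$. The families over $X$ satisfying (F) lie in finitely many isogeny classes.*

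*Proof.* We bound in turn the geometric monodromy, the centre of the endomorphism algebra, and the constant twists.

*Step 1: the monodromy.* The representation $V_\ell A$ of $\Pi$ extends to the fundamental group of a model of $X$ over a finite field. It is semisimple by the theorems of Zarhin and Clifford. It is tame, because the level structure forces semistable reduction. By Litt's theorem [Lit21, Corollary 1.1.5], there are only finitely many isomorphism classes of representations $\Pi\to\operatorname{GL}_{2g}(\mathbb Q_\ell)$ with these three properties.

We may therefore fix a family $A_0$ and assume that $V_\ell A\simeq V_\ell A_0$ for one $\ell$. Two semisimple representations $V,V'$ are isomorphic exactly when
$$\dim\operatorname{End}(V)+\dim\operatorname{End}(V')=2\dim\operatorname{Hom}(V,V').$$
By Lemma 2.3(1), it follows that $V_\ell A\simeq V_\ell A_0$ for all $\ell\ne p$. By Proposition 2.4, (F) also holds for all $\ell\ne p$. Let $Z$ and $Z_0$ be the centres of $\operatorname{End}^0(A)$ and $\operatorname{End}^0(A_0)$.

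*Step 2: the centre.* Cadoret, Hui and Tamagawa [CHT17] prove that, for $\ell\gg0$ depending on $A_0$, the $\Pi$-module $A_0[\ell]$ is semisimple and
$$\operatorname{End}_\Pi(T_\ell A_0)/\ell=\operatorname{End}_\Pi(A_0[\ell]).$$
Fix such an odd $\ell$. We claim that $Z$ is unramified at $\ell$.

Call a $\mathbb Z_\ell$-order *unramified* if it is semisimple modulo $\ell$. Equivalently, it is a product of matrix algebras over unramified extensions of $\mathbb Z_\ell$. By Morita theory, the commutant of such an order on a lattice is unramified, and its formation commutes with reduction modulo $\ell$.

Thus $\operatorname{End}_\Pi(T_\ell A_0)$ and its commutant $\Lambda$ are unramified. By the double centralizer theorem modulo $\ell$ and Nakayama's lemma, $\Lambda$ is the image of $\mathbb Z_\ell[\Pi]$. Since $V_\ell A\simeq V_\ell A_0$, the order
$$\mathscr O=\operatorname{End}_\Pi(T_\ell A)=\operatorname{End}_\Lambda(T_\ell A)$$
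is unramified as well. It is stable under $\dagger$, because the polarization is principal.

Over $\mathbb Z_\ell^{\rm ur}$, the pair $(\mathscr O,\dagger)$ is a product of factors of three kinds:

- $M_a\times M_a^{\rm op}$ with the exchange involution;
- $M_a$ with the adjoint involution of a unimodular alternating form;
- $M_a$ with the adjoint involution of a split unimodular symmetric form.

After inverting $\ell$, each factor is generated by its centre and its skew elements, except for a symmetric factor with $a=2$. In that case these elements generate a split maximal commutative subalgebra.

The algebra $\operatorname{End}^0(A)\otimes\mathbb Q_\ell$ contains the skew elements by (F). It contains the centre of $\mathscr O[1/\ell]$ by Zarhin's theorem, since a power of Frobenius fixes that centre. As $\operatorname{End}^0(A)\otimes\mathbb Q_\ell^{\rm ur}$ is semisimple, it is a product of matrix algebras over $\mathbb Q_\ell^{\rm ur}$. This proves the claim. Since $[Z:\mathbb Q]\le2g$, Hermite's theorem leaves finitely many possibilities for $Z$. We fix one.

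*Step 3: the twists.* Descend $A$, $A_0$, their endomorphisms, and a point $x\in X(k)$ to a model $X_0/\mathbb F_q$. By Zarhin's theorem, the isotypic components of $V_\ell A\otimes\overline{\mathbb Q}_\ell$ under $\pi_1(X_0)$ are the eigenspaces $V_\tau$ indexed by $\tau:Z\to\overline{\mathbb Q}_\ell$. Their irreducible constituents $W_\tau$ stay irreducible after every finite extension of $\mathbb F_q$.

It follows that $W_\tau$ is irreducible under $\Pi$. Indeed, a power of Frobenius acts on the semisimple algebra $\operatorname{End}_\Pi(W_\tau)$ as conjugation by some element. That element is fixed by this power of Frobenius, so it is scalar. The power therefore acts trivially, and the algebra consists of scalars.

Define $V_{0,\tau_0}$ and $W_{0,\tau_0}$ in the same way for $A_0$. Whenever $\operatorname{Hom}_\Pi(V_{0,\tau_0},V_\tau)$ is nonzero, Frobenius acts on it by a scalar $c(\tau_0,\tau)$. In that case $W_\tau$ is the corresponding constant twist of $W_{0,\tau_0}$. Put $c(\tau_0,\tau)=0$ for the other pairs.

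Apply Lemma 2.3(1) with $m=0$ and $m=1$, and use the nondegeneracy of the trace form of $Z_0\otimes Z$. We find that the dimensions of these Hom spaces, and their products with $c(\tau_0,\tau)$, are the conjugates of two elements of $Z_0\otimes Z$. Hence the $c(\tau_0,\tau)$ are the conjugates of an element $c\in Z_0\otimes Z$.

Each nonzero conjugate of $c$ is a quotient of Frobenius eigenvalues of $A_x$ and $A_{0,x}$. So it is a unit away from $p$ and has all archimedean absolute values equal to one. At a place $w\mid p$, the number $w(c)/w(q)$ is a difference of two slopes of $g$-dimensional abelian varieties. There are thus finitely many possibilities for the support of $c$ in $\operatorname{Spec}(Z_0\otimes Z)$ together with the numbers $w(c)/w(q)$.

Suppose that $A$ and $A'$ have the same data. Over a common finite field, the elements $c$ and $c'$ differ by roots of unity, by Kronecker's theorem. They become equal after a further finite extension. Every $\tau$ occurs in the support of $c$, because $V_\ell A\simeq V_\ell A_0$ as $\Pi$-modules. So $V_\ell A$ and $V_\ell A'$ have the same irreducible constituents under the arithmetic fundamental group.

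By Zarhin's theorem, $A$ and $A'$ have the same simple isogeny factors. Only finitely many isogeny classes of dimension $g$ can be formed from these factors. $\square$

## References

[Ara71] S. Arakelov, *Families of algebraic curves with fixed degeneracies*, Izv. Akad. Nauk SSSR Ser. Mat. 35 (1971).

[BM19] A. Bertapelle and N. Mazzari, *On deformations of 1-motives*, Canad. Math. Bull. 62 (2019).

[BST25] B. Bakker, A. N. Shankar and J. Tsimerman, *Finiteness of function field-valued points on exceptional Shimura varieties*, preprint, 2025.

[Che26] H. Cheng, *Positivity of Hodge bundles and rigidity of modular morphisms in positive characteristic*, arXiv:2612.10067.

[CHT17] A. Cadoret, C. Y. Hui and A. Tamagawa, *Geometric monodromy—semisimplicity and maximality*, Ann. of Math. 186 (2017).

[CS17] A. Caraiani and P. Scholze, *On the generic part of the cohomology of compact unitary Shimura varieties*, Ann. of Math. 186 (2017).

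[Del80] P. Deligne, *La conjecture de Weil II*, Publ. Math. IHÉS 52 (1980).

[dJ95] A. J. de Jong, *Crystalline Dieudonné module theory via formal and rigid geometry*, Publ. Math. IHÉS 82 (1995).

[dJ98] A. J. de Jong, *Homomorphisms of Barsotti–Tate groups and crystals in positive characteristic*, Invent. Math. 134 (1998).

[DvH22] M. D'Addezio and P. van Hoften, *Hecke orbits on Shimura varieties of Hodge type*, arXiv:2205.10344.

[ELS93] J.-Y. Étesse and B. Le Stum, *Fonctions L associées aux F-isocristaux surconvergents I*, Math. Ann. 296 (1993).

[Fal83] G. Faltings, *Arakelov's theorem for abelian varieties*, Invent. Math. 73 (1983).

[FC90] G. Faltings and C.-L. Chai, *Degeneration of abelian varieties*, Springer, 1990.

[Kat79] N. Katz, *Slope filtration of F-crystals*, Astérisque 63 (1979).

[Kat81] N. Katz, *Serre–Tate local moduli*, in Surfaces algébriques, Lecture Notes in Math. 868, Springer, 1981.

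[Ked04] K. Kedlaya, *Full faithfulness for overconvergent F-isocrystals*, in Geometric aspects of Dwork theory, de Gruyter, 2004.

[Ked06] K. Kedlaya, *Fourier transforms and p-adic "Weil II"*, Compos. Math. 142 (2006).

[Ked07] K. Kedlaya, *Semistable reduction for overconvergent F-isocrystals I: Unipotence and logarithmic extensions*, Compos. Math. 143 (2007).

[Lit21] D. Litt, *Arithmetic representations of fundamental groups II: Finiteness*, Duke Math. J. 170 (2021).

[MP19] K. Madapusi Pera, *Toroidal compactifications of integral models of Shimura varieties of Hodge type*, Ann. Sci. Éc. Norm. Supér. 52 (2019).

[Oor04] F. Oort, *Foliations in moduli spaces of abelian varieties*, J. Amer. Math. Soc. 17 (2004).

[Oor09] F. Oort, *Foliations in moduli spaces of abelian varieties and dimension of leaves*, in Algebra, arithmetic, and geometry II, Progr. Math. 270, Birkhäuser, 2009.

[Pet90] C. Peters, *Rigidity for variations of Hodge structure and Arakelov-type finiteness theorems*, Compos. Math. 75 (1990).

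[Ray94] M. Raynaud, *1-motifs et monodromie géométrique*, Astérisque 223 (1994).

[Sai93] M.-H. Saito, *Classification of nonrigid families of abelian varieties*, Tohoku Math. J. 45 (1993).

[Sil92] A. Silverberg, *Fields of definition for homomorphisms of abelian varieties*, J. Pure Appl. Algebra 77 (1992).

[SW13] P. Scholze and J. Weinstein, *Moduli of p-divisible groups*, Camb. J. Math. 1 (2013).

[Szp79] L. Szpiro, *Sur le théorème de rigidité de Parshin et Arakelov*, Astérisque 64 (1979).

[Zar13] Yu. G. Zarhin, *Homomorphisms of abelian varieties over geometric fields of finite characteristic*, J. Inst. Math. Jussieu 12 (2013).

[Zar14] Yu. G. Zarhin, *Abelian varieties over fields of finite characteristic*, Cent. Eur. J. Math. 12 (2014).
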